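\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Determinant Maximization via Diagonally Dominant Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given vectors $v_1,\ldots,v_n\in\R^d$ and a matroid of rank $r\le d$ on $[n]$, determinant maximization asks for the basis of the matroid whose vectors span the largest volume. Brown, Laddha, Pittu, Singh and Tetali showed that exchanging along cycles, as in matroid intersection, gives a deterministic $r^{O(r)}$-approximation in polynomial time.

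We give a short and elementary proof of their theorem, with approximation factor $(4r^3)^{2r}$. The main observation is that, once all arcs of a shortest violating cycle are rescaled to have equal weight, its two exchange matrices are diagonally dominant. A single lemma then shows both that the volume grows and that the new set is a basis. The same argument covers $r=d$ and $r<d$.
\end{abstract}

\section{Introduction}

The input to the determinant maximization problem consists of vectors $v_1,\ldots,v_n\in\R^d$ and a matroid $\M=([n],\I)$. The task is to find an independent set $S$ for which $\det\left(\sum_{i\in S}v_iv_i^\top\right)$ is as large as possible.

\paragraph{Applications.} Special cases include finding a largest simplex, choosing a $D$-optimal experimental design, and finding the mode of a determinantal point process. The matroid expresses side constraints, such as a quota on each group of vectors. See \cite{BLPST22} for an account and references.

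\medskip
The first $d^{O(d)}$-approximation for an arbitrary matroid of rank $d$ is due to Brown, Laddha, Pittu, Singh and Tetali \cite{BLPST22}. Their algorithm is easy to state, but its analysis is long. Recent algorithms achieve the better factor $e^{O(d)}$ by solving and rounding convex programs \cite{BLSX26,Lad26}. Our aim is a proof of the theorem of \cite{BLPST22} that needs neither long estimates nor convex programming.

\subsection{Our Results and Contributions}

We prove the two main theorems of \cite{BLPST22} in the following explicit form. As usual, the input vectors have rational entries and the matroid is given by an independence oracle.

\begin{theorem}\label{thm:main}
Let $v_1,\ldots,v_n\in\R^d$ and let $\M=([n],\I)$ have rank $d$. In deterministic polynomial time one can find $S\in\I$ with
\[
\det\Big(\sum_{i\in S}v_iv_i^\top\Big)\ \ge\ (4d^3)^{-2d}\,\max_{T\in\I}\ \det\Big(\sum_{i\in T}v_iv_i^\top\Big).
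\]
\end{theorem}

For $d\ge2$, the factor $(4d^3)^{2d}$ is at most the factor $d^{10d}$ obtained in \cite{BLPST22}.

\medskip
\textbf{Result for $r\le d$.} For a matroid of smaller rank $r$, the determinant is replaced by $\sym_r$, the $r$-th elementary symmetric function of the eigenvalues. Theorem~\ref{thm:main} is the case $r=d$ of the next statement, which we prove directly.

\begin{theorem}\label{thm:main2}
Let $v_1,\ldots,v_n\in\R^d$ and let $\M=([n],\I)$ have rank $r$, where $1\le r\le d$. In deterministic polynomial time one can find $S\in\I$ with
\[
\sym_r\Big(\sum_{i\in S}v_iv_i^\top\Big)\ \ge\ (4r^3)^{-2r}\,\max_{T\in\I}\ \sym_r\Big(\sum_{i\in T}v_iv_i^\top\Big).
\]
\end{theorem}

Beyond basic facts about matrices and matroids, the only result we use is Edmonds' theorem that a largest common independent set of two matroids can be found in polynomial time from their independence oracles \cite[Chapter 41]{Sch03}. It supplies the starting solution.

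\medskip
\textbf{Technical Overview.} We keep the algorithmic scheme of \cite{BLPST22}. The objective value of a basis $S$ is $\vol(S)^2$, where $\vol(S)$ is the $r$-dimensional volume spanned by its vectors. Suppose that $\vol(S)>0$. Each swap of an element of $S$ for an outside element gives two opposite arcs in the \emph{exchange graph} $G(S)$. One is weighted by the factor by which the swap changes the volume. The other has weight $1$ if the swap yields a basis of $\M$, and $0$ otherwise. We call a cycle \emph{violating} if the geometric mean of its weights exceeds its number of arcs. As in \cite{BLPST22}, there are two things to prove.

\begin{lemma}[Determinant to Cycle]\label{lem:exist}
Let $S$ be a basis of $\M$ with $\vol(S)>0$. If some basis $T$ has $\vol(T)>(4r^3)^r\vol(S)$, then $G(S)$ has a violating cycle.
\end{lemma}

\begin{lemma}[Cycle to Determinant]\label{lem:update}
Let $S$ be a basis of $\M$ with $\vol(S)>0$, and let $C$ be a violating cycle of $G(S)$ with the fewest arcs. Then $S\Delta C$ is a basis of $\M$, and its volume is at least $2\vol(S)$.
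\end{lemma}

The difficulty lies in the second lemma. Its counterpart in \cite{BLPST22} takes three separate arguments. For $r=d$, the volume is bounded by carrying five estimates through Gaussian elimination, with small cycles checked separately. Independence in $\M$ comes from the decomposition of an Eulerian graph. The case $r<d$ requires a second exchange graph, a second stage of the algorithm, and a permanent estimate based on counting derangements by their exceedances.

We replace all three by one argument. Rescale the vertices so that all $2\ell$ arcs of $C$ have the same weight $t$. Each chord closes a shorter cycle, which is not violating. It follows that the chords entering any one vertex weigh at most $t/4,\ t/9,\ t/16,\ldots$, and likewise for the chords leaving it. These numbers sum to less than $2t/3$, so the arcs of $C$ dominate the chords. To turn dominance into a lower bound we need only one exchange inequality. It holds for the volume in every rank, and also for the indicator function of the bases of $\M$. The same inequality gives Lemma~\ref{lem:exist}.

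\subsection{Related Work}

\textbf{Determinant Maximization under Matroid Constraints.} The idea of exchanging on a shortest cycle whose weight passes a length-dependent threshold is from \cite{BLPST22}. Brown, Laddha, Pittu and Singh \cite{BLPS22} extended it to $r\ge d$, again using the permanent estimate. For partition matroids, $e^{O(d)}$-approximations were given by Sun and Vondr\'ak \cite{SV26} and by Bansal and Xu \cite{BX26}. For general matroids, Bansal, Li, Singh and Xu \cite{BLSX26} give a deterministic $e^{O(d)}$-approximation. They solve a convex relaxation, control its Hessian through maximum-entropy duality and negative correlation, and discretize a rounding process guided by two regularizers. Laddha \cite{Lad26} gives a randomized $e^{2d+\varepsilon}$-approximation based on capacity inequalities and approximate counting. These guarantees are stronger than ours; our contribution is the simplicity of the proof.

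\medskip
\textbf{Exchange Inequalities.} Inequality \eqref{eq:plucker} below is the Grassmann--Pl\"ucker axiom over the triangle hyperfield in the theory of Baker and Bowler \cite{BB19}. For volumes it is known, as a case of the exchange inequality for strongly Rayleigh distributions of Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV21}. They use such inequalities to analyze greedy and local search algorithms. We give a direct proof that avoids stable polynomials. Lemmas~\ref{lem:upper} and~\ref{lem:lower} are analogues of Murota's upper-bound and unique-max lemmas for valuated matroids \cite{Mur96}. Rescaling two functions in opposite directions is a multiplicative form of Frank's weight splitting \cite{Fra81}.

\medskip
\textbf{Cycle Products and Diagonal Dominance.} The proof of Lemma~\ref{lem:lower} adapts the classical largest-coordinate argument for diagonally dominant matrices; see \cite{Tau49}. Bounds on the cycle products of a matrix in terms of its principal minors go back to Rump \cite{Rum97} and to Lin and Sturmfels \cite{LS09}. In that setting, the device of equalizing a cycle by a diagonal similarity and then bounding its chords also appears in \cite{SSL26}.

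\section{Algorithm for Matroids of Rank $r\le d$}

For $X\subseteq[n]$, let $V_X$ be the matrix with columns $v_i$, $i\in X$. Let $\Span(X)$ be its column space and let $\vol(X)=\det(V_X^\top V_X)^{1/2}$, with $\vol(\emptyset)=1$. The matrices $V_X^\top V_X$ and $V_XV_X^\top$ have the same nonzero eigenvalues. Hence the objective in Theorem~\ref{thm:main2} equals $\vol(X)^2$ when $|X|=r$, and it vanishes when $|X|<r$. Let $\chi(X)=1$ if $X$ is a basis of $\M$, and $\chi(X)=0$ otherwise. We write $X+a$ and $X-a$ for the addition and removal of one element.

\subsection{Algorithm}

\begin{definition}[Exchange Graph]
Let $S$ be a basis of $\M$ with $\vol(S)>0$. The directed graph $G(S)$ has vertex set $[n]$. For every $x\notin S$ and $y\in S$ it has a forward arc $(x,y)$ and a backward arc $(y,x)$, with weights
\[
w(x,y)=\frac{\vol(S-y+x)}{\vol(S)},\qquad w(y,x)=\chi(S-y+x).
\]
\end{definition}

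Weights are multiplicative: the weight of a walk or of a set of arcs is the product of its arc weights. Cycles are directed and do not repeat vertices, so each has an even number of arcs between $2$ and $2r$. We write $S\Delta C$ for the symmetric difference of $S$ and the vertex set of $C$.

\begin{definition}[Violating Cycle]
A cycle $C$ with $m$ arcs is violating if $w(C)>m^m$.
\end{definition}

\begin{algorithm}[H]
\caption{Exchanging on shortest violating cycles}\label{alg:main}
\begin{algorithmic}
\State $S\gets$ a largest set in $\I$ whose vectors are linearly independent
\State \textbf{if} $|S|<r$ \textbf{then} return any basis of $\M$
\While{$G(S)$ has a violating cycle}
  \State $C\gets$ a violating cycle with the fewest arcs
  \State $S\gets S\Delta C$
\EndWhile
\State Return $S$
\end{algorithmic}
\end{algorithm}

The search for $C$ is a routine dynamic program, given in Appendix~\ref{app:omitted}.

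\begin{lemma}\label{lem:find}
In polynomial time one can find a violating cycle of $G(S)$ with the fewest arcs, or determine that there is no violating cycle.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2} from Lemmas~\ref{lem:exist}--\ref{lem:find}]
The first line of Algorithm~\ref{alg:main} is an instance of matroid intersection. If $|S|<r$, the optimum is zero. Otherwise, by Lemma~\ref{lem:update}, $S$ remains a basis and its volume at least doubles in each iteration. After multiplying by a common denominator, we may assume that the vectors are integral. Then $\vol(S)^2$ is a positive integer, and it is at most $L^r$ for $L=\max_i\|v_i\|^2$. So there are at most $r\log_4L$ iterations, each taking polynomial time by Lemma~\ref{lem:find}. At termination, Lemma~\ref{lem:exist} gives $\vol(T)^2\le(4r^3)^{2r}\vol(S)^2$ for every basis $T$.
\end{proof}

\subsection{Existence of a Violating Cycle}

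The proofs of Lemmas~\ref{lem:exist} and~\ref{lem:update} rest on one property shared by $\vol$ and $\chi$.

\begin{definition}[Pl\"ucker Function]
A nonnegative function $g$ on the $r$-subsets of $[n]$ is a Pl\"ucker function if, whenever $|I|=r-1$, $|J|=r+1$ and $a\in J\setminus I$,
\begin{equation}\label{eq:plucker}
g(I+a)\,g(J-a)\ \le\sum_{b\in J\setminus I,\ b\ne a}g(I+b)\,g(J-b).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:plucker}
Both $\chi$ and $\vol$ are Pl\"ucker functions.
\end{lemma}

\begin{proof}
For $\chi$, we may assume that $I+a$ and $J-a$ are bases. Then $J$ contains a unique circuit $K$, and $a\in K$. Since $K-a$ spans $a$ in $\M$ and $I$ does not, some $b\in K-a$ is not spanned by $I$. Both $I+b$ and $J-b$ are then bases.

For $\vol$, append zero coordinates so that $d\ge n$; note that $n\ge|J|\ge2$. By continuity we may now assume that $v_1,\ldots,v_n$ are linearly independent. Let $P$ and $Q$ be the orthogonal projections onto $\Span(I)^\perp$ and $\Span(J)$. Let $(v_b^*)_{b\in J}$ be the basis of $\Span(J)$ dual to $(v_b)_{b\in J}$, so that $Q=\sum_{b\in J}v_b(v_b^*)^\top$. For $b\in I$ we have $Pv_b=0$. For $b\in J\setminus I$, computing volume as base times height gives
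\[
\|Pv_b\|=\frac{\vol(I+b)}{\vol(I)},\qquad \|v_b^*\|=\frac{\vol(J-b)}{\vol(J)}.
\]
The range of $P$ has codimension $r-1$ and the range of $Q$ has dimension $r+1$, so they share a plane. Since $\tr(PQ)$ is the sum of $\|Pe\|^2$ over any orthonormal basis of the range of $Q$, we get $\tr(PQ)\ge2$. Choose a reflection $R=\mathrm{Id}-2zz^\top$, with $\|z\|=1$, that sends $Pv_a$ to a negative multiple of $v_a^*$. Then
\begin{align*}
0\ \le\ \tr(PQ)-2z^\top PQz\ =\ \tr(RPQ)\ &=\sum_{b\in J\setminus I}\langle RPv_b,v_b^*\rangle\\
&\le\ -\|Pv_a\|\,\|v_a^*\|+\sum_{b\in J\setminus I,\ b\ne a}\|Pv_b\|\,\|v_b^*\|.
\end{align*}
Multiplying by $\vol(I)\vol(J)$ gives \eqref{eq:plucker}.
\end{proof}

Iterating \eqref{eq:plucker} bounds the effect of a multiple exchange in terms of single swaps.

\begin{lemma}\label{lem:upper}
Let $g$ be a Pl\"ucker function with $g(S)>0$. For every $r$-set $T$,
\[
\frac{g(T)}{g(S)}\ \le\ \sum_{\sigma}\ \prod_{y\in S\setminus T}\frac{g(S-y+\sigma(y))}{g(S)},
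\]
where $\sigma$ ranges over the bijections from $S\setminus T$ to $T\setminus S$.
\end{lemma}

\begin{proof}
We use induction on $|S\setminus T|$. If $T=S$, both sides equal $1$. Otherwise fix $y\in S\setminus T$. Inequality \eqref{eq:plucker} with $I=S-y$, $J=T+y$ and $a=y$ gives
\[
\frac{g(T)}{g(S)}\ \le\sum_{x\in T\setminus S}\frac{g(S-y+x)}{g(S)}\cdot\frac{g(T+y-x)}{g(S)}.
\]
Now apply the induction hypothesis to each set $T+y-x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Suppose that no cycle is violating, and let $T$ be any basis. By Lemma~\ref{lem:upper} for $\chi$, there is a perfect matching $N$ between $S\setminus T$ and $T\setminus S$ made of backward arcs of weight $1$. Let $F$ be any perfect matching between these sets made of forward arcs. Then $F\cup N$ is a union of disjoint cycles with at most $2r$ arcs in total. Each cycle with $m$ arcs has weight at most $m^m\le(2r)^m$, so $w(F)=w(F\cup N)\le(2r)^{2r}$. Lemma~\ref{lem:upper} for $\vol$ now gives
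\[
\frac{\vol(T)}{\vol(S)}\ \le\ \sum_F w(F)\ \le\ r!\,(2r)^{2r}\ \le\ (4r^3)^r.\qedhere
\]
\end{proof}

\subsection{Dominant Exchanges and Determinant}

The same inequality bounds a multiple exchange from below, provided that the matrix of single swaps is diagonally dominant.

\begin{lemma}\label{lem:lower}
Let $g$ be a Pl\"ucker function with $g(S)>0$. Let $x_1,\ldots,x_\ell\notin S$ and $y_1,\ldots,y_\ell\in S$ be distinct, and put $g_{ij}=g(S-y_j+x_i)/g(S)$. Suppose that, for some $\delta>0$,
\[
g_{jj}-\sum_{i\ne j}g_{ij}\ \ge\ \delta\qquad\text{for every } j.
\]
Then $T=(S\setminus\{y_1,\ldots,y_\ell\})\cup\{x_1,\ldots,x_\ell\}$ satisfies $g(T)\ge\delta^\ell g(S)$.
\end{lemma}

\begin{proof}
Let $T_0=S$ and $T_k=T_{k-1}-y_k+x_k$. It suffices to show that $g(T_k)\ge\delta\, g(T_{k-1})$ for $1\le k\le\ell$. Put $J=T_{k-1}+x_k$, and choose $j\le k$ so that $\mu=g(J-x_j)$ is largest. In particular, $\mu\ge g(J-x_k)=g(T_{k-1})$.

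Apply \eqref{eq:plucker} to this $J$, with $I=S-y_j$ and $a=x_j$. The set $J\setminus I$ consists of $x_1,\ldots,x_k$, together with $y_k$ if $j=k$. The term $b=y_k$, when present, equals $g(S)g(T_k)$. Dividing by $g(S)$, we obtain in either case
\[
g_{jj}\,\mu\ \le\ g(T_k)+\sum_{i\le k,\ i\ne j}g_{ij}\,g(J-x_i)\ \le\ g(T_k)+\mu\sum_{i\ne j}g_{ij}.
\]
Hence $g(T_k)\ge\delta\mu\ge\delta\, g(T_{k-1})$.
\end{proof}

\section{Update Step}

It remains to rescale a shortest violating cycle so that Lemma~\ref{lem:lower} applies both to the volume and to the matroid.

\begin{proof}[Proof of Lemma~\ref{lem:update}]
Let $C$ have $2\ell$ arcs and let $T=S\Delta C$. Both conclusions follow from the inequality
\begin{equation}\label{eq:goal}
\chi(T)\vol(T)\ \ge\ 2\vol(S).
\end{equation}
If $\ell=1$, this holds because $\chi(T)\vol(T)/\vol(S)=w(C)>4$. So let $\ell\ge2$, and put $t=w(C)^{1/(2\ell)}$. Since $C$ is violating, $t>2\ell\ge4$.

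\medskip\noindent\emph{Rescaling.}
Choose numbers $p_a>0$, for $a\in[n]$, such that the weights
\[
\widehat w(a,b)=w(a,b)\,p_a/p_b
\]
equal $t$ on every arc of $C$. To do so, start with the value $1$ at one vertex of $C$ and set $p_b=p_aw(a,b)/t$ along successive arcs. This is consistent because $w(C)=t^{2\ell}$. Outside $C$, take $p_a=1$. Every cycle has the same weight under $\widehat w$ as under $w$. Define
\[
g(X)=\vol(X)\prod_{a\in X}p_a,\qquad h(X)=\chi(X)\prod_{a\in X}p_a^{-1}.
\]
Such a rescaling multiplies all terms of \eqref{eq:plucker} by the same positive number, so $g$ and $h$ are Pl\"ucker functions by Lemma~\ref{lem:plucker}. For $x\notin S$ and $y\in S$,
\[
\frac{g(S-y+x)}{g(S)}=\widehat w(x,y),\qquad \frac{h(S-y+x)}{h(S)}=\widehat w(y,x).
\]

\medskip\noindent\emph{Bounding the chords.}
A \emph{chord} is an arc of $G(S)$ that joins two vertices of $C$ but is not an arc of $C$. A chord $e$, followed by the path in $C$ from its head to its tail, forms a cycle with $2k$ arcs for some $1\le k<\ell$. This cycle is not violating, so $\widehat w(e)\,t^{2k-1}\le(2k)^{2k}$. Therefore
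\[
\frac{\widehat w(e)}{t}\ \le\ \Big(\frac{2k}{t}\Big)^{2k}\ \le\ \Big(\frac{k}{\ell}\Big)^{2k}\ \le\ \frac{1}{(1+\ell-k)^2},
\]
where the last step is Bernoulli's inequality $\big(1+\frac{\ell-k}{k}\big)^k\ge1+\ell-k$. Different chords entering a given vertex have different values of $k$. So their rescaled weights sum to at most
\[
t\,\Big(\frac14+\frac19+\frac1{16}+\cdots\Big)=t\,\Big(\frac{\pi^2}{6}-1\Big)<\frac{2t}{3}.
\]
The same bound holds for the chords leaving a given vertex.

\medskip\noindent\emph{Exchanging.}
Label the forward arcs of $C$ as $(x_1,y_1),\ldots,(x_\ell,y_\ell)$. In the notation of Lemma~\ref{lem:lower}, $g_{jj}=t$, and the numbers $g_{ij}$ with $i\ne j$ are the rescaled weights of the chords entering $y_j$. The lemma applies with $\delta=t/3$ and gives $g(T)\ge(t/3)^\ell g(S)$.

Now relabel, so that the backward arcs of $C$ are $(y_1,x_1),\ldots,(y_\ell,x_\ell)$. Then $h_{jj}=t$, and the numbers $h_{ij}$ with $i\ne j$ are the rescaled weights of the chords leaving $y_j$. So $h(T)\ge(t/3)^\ell h(S)$ as well. Since $gh=\chi\cdot\vol$, the product of the two bounds is
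\[
\chi(T)\vol(T)\ \ge\ (t/3)^{2\ell}\vol(S)\ \ge\ (4/3)^4\vol(S),
\]
which proves \eqref{eq:goal}.
\end{proof}

\appendix

\section{Omitted Proof}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Give weight $0$ to pairs that are not arcs, and let $W_m(a,c)$ be the largest weight of a walk from $a$ to $c$ with exactly $m$ arcs. The Bellman--Ford recursion
\[
W_1=w,\qquad W_{m+1}(a,c)=\max_b\,W_m(a,b)\,w(b,c)
\]
computes these values, and walks attaining them, for all $m\le2r$. We run it on the squared weights. They are $0$, $1$ or ratios of Gram determinants, and at most $2r$ of them are multiplied together. So the arithmetic is exact and involves only rationals of polynomial size.

If $W_m(a,a)\le m^m$ for all $a$ and all $m\le2r$, there is no violating cycle. Otherwise take the least $m$ for which this fails, and a closed walk with $m$ arcs and weight greater than $m^m$. If the walk repeated a vertex, it would split into two shorter closed walks, with $k$ and $m-k$ arcs. By the choice of $m$, its weight would then be at most $k^k(m-k)^{m-k}\le m^m$, a contradiction. The walk is therefore a violating cycle, and no violating cycle has fewer arcs.
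\end{proof}

\end{document}
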